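\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lad}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\orb}{\mathrm{orb}}

\title[Links up to handle slides]
{The Dehn surgery characterization of links up to handle slides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn surgery, characterizing slope, handle slide, Property R}

\begin{document}

\begin{abstract}
We show that almost every rational Dehn surgery on a link in a closed
three-manifold determines the link up to handle slides. For the unlink, this
is the statement of the generalized Property R conjecture with generic
rational coefficients in place of zero. The proof is a peak reduction for
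sequences of surgeries, based on hyperbolic volume and on a small
cancellation condition for continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

Any one Dehn surgery recognizes the unknot~\cite{KMOS}, and Ozsv\'ath and
Szab\'o proved the same for the trefoils and the figure eight
knot~\cite{OS}. For a general knot some slopes can fail~\cite{BM,HPW}, but
Lackenby showed that every knot in $S^3$ is characterized by infinitely many
of its surgeries~\cite{Lackenby}, and Sorya showed that all slopes of
sufficiently large denominator will do~\cite{Sorya}.

Three-manifolds in general are described by links, and here the situation is
different: Kegel and Schmalian showed that a link in $S^3$ with more than one
component has no characterizing slopes at all~\cite{KS}. One source of
ambiguity is evident. We may \emph{slide} one component over another, by band
summing it with the surgery curve of the other. This preserves the surgered
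manifold and changes the coefficient of the first component by an integer.
The natural question is whether there is any further ambiguity. Kirby's
theorem~\cite{Kirby} does not answer it, since it allows components to be
added and removed. For the unlink with coefficients zero the question is the
generalized Property R conjecture, which is open even for two components and
has well-known potential counterexamples~\cite{GST}.

We answer the question for every link and almost every choice of
coefficients. For each $R$, Subsection~\ref{subsec:Slopes} defines a set of
\emph{$R$-generic} tuples $r\in\Q^n$. The condition depends only on $r$
modulo $\Z^n$. It asks that the continued fractions of the $r_i$ be long
compared with any block that occurs in them twice, and it holds on a set of
density one (Proposition~\ref{prop:Density}). For a link $L$ in a
three-manifold $M$, we fix any framing in order to write slopes as rational
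numbers, and we denote the surgered manifold by $M_r(L)$.

\begin{theorem}
\label{thm:Main}
Let $L$ be an $n$-component link in a closed, oriented three-manifold $M$.
There is a constant $R$ with the following property. Suppose that $r\in\Q^n$
is $R$-generic, that $L'\subset M$ is an $n$-component link with coefficients
$r'\equiv r\pmod{\Z^n}$, and that there is an orientation-preserving
homeomorphism $M_{r'}(L')\cong M_r(L)$. Then, after an orientation-preserving
homeomorphism of $M$, the link $(L',r')$ is obtained from $(L,r)$ by isotopy
and handle slides.
\end{theorem}

Nothing is assumed about the geometry of $M$, $L$ or $L'$. Two further results
have constants that depend on neither link. The first says that unrelated
generic coefficients never give the same manifold.

\begin{theorem}
\label{thm:Slopes}
Given closed, oriented three-manifolds $M$, $M'$ and $n\geq 1$, there is a
constant $R$ with the following property. If $r\in\Q^n$ is $R$-generic and
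$0\leq k\leq n$, then no surgery with coefficients $r_1,\dots,r_k$ on a link
in $M$ is homeomorphic to a surgery with coefficients $r_{k+1},\dots,r_n$ on
a link in $M'$.
\end{theorem}

For instance, for almost every $r\in\Q^n$, no link in $S^3$ has $r$-surgery
equal to $S^3$. The second result concerns the trace $W_r(L)$ of a link in
$S^3$. This is the two-handlebody obtained by expanding each coefficient as
$a_1-1/(a_2-1/\cdots)$, with $a_2,a_3,\dots\geq2$, and replacing the
component by the usual integrally framed chain. Gluing two traces along a
homeomorphism of their boundaries is a standard way to produce candidates for
exotic four-manifolds, cf.~\cite{MP}.

\begin{theorem}
\label{thm:Four}
For each $n$ there is a constant $R$ with the following property. Let
$r\in\Q^n$ be $R$-generic, let $r'\equiv r\pmod{\Z^n}$, and let
$L,L'\subset S^3$ be any $n$-component links. For every
orientation-preserving diffeomorphism
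$\varphi\colon S^3_{r'}(L')\to S^3_r(L)$, the manifold
$W_{r'}(L')\cup_\varphi -W_r(L)$ is diffeomorphic to a connected sum of
$S^2$-bundles over $S^2$.
\end{theorem}

The slides in Theorem~\ref{thm:Main} cannot be omitted when $n\geq2$,
by~\cite{KS}. Some restriction on $r$ is needed already for $n=1$, where
there are no slides, by~\cite{BM}. For a knot in $S^3$,
Theorem~\ref{thm:Main} gives fewer characterizing slopes than Sorya's
theorem; its content lies in the case of several components, and of other
ambient manifolds. Integers are never generic, so the generalized Property R
conjecture itself is not settled here. Its generic counterpart is the
following.

\begin{cor}
\label{cor:Unlink}
For each $n$ there is an $R$ such that, if $r=(p_i/q_i)$ is $R$-generic and
$r$-surgery on an $n$-component link $L'\subset S^3$ gives
$\#_i\,L(p_i,q_i)$, then $L'$ can be changed into the unlink by handle
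slides. Here $L(p,q)$ is oriented as $p/q$-surgery on the unknot.
\end{cor}

Several ingredients are borrowed. Recognizing the core of a surgery as a short
geodesic or a fiber of high order is the method
of~\cite{Lackenby,Sorya}. Performing two disjoint surgeries in either order
is the mechanism behind the RBG links of~\cite{MP,HPW}. The use of scalar
curvature to compare volumes comes from~\cite{AST}; see also~\cite{Viaggi}.
The difficulty with several components is that one surgery can destroy the
geometry created by the others, so that their cores need not be visible in
the final manifold. We overcome it by a peak reduction in the spirit of
Whitehead~\cite{Whitehead}.

Section~\ref{sec:Background} collects what we need about slopes, slides and
geometric decompositions. Section~\ref{sec:Proof} carries out the peak
reduction and deduces the three theorems and the corollary.

\section{Background}
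\label{sec:Background}

Three-manifolds are compact, connected and oriented, and their boundary
components are tori. Fillings may be partial. We write $X(\alpha)$ for the
filling of $X$ along the slope $\alpha$.

\subsection{Slopes and small cancellation}
\label{subsec:Slopes}

The slopes on a torus are the vertices of the Farey graph, in which two slopes
are joined if their intersection number $\Delta$ is one. Its metric $d$
satisfies $d\leq\Delta$, and its edges cut the hyperbolic plane into ideal
triangles. The \emph{ladder} $\Lad(\alpha,\beta)$ is the set of edges that
separate $\alpha$ from $\beta$ and contain neither. These edges are linearly
ordered, consecutive ones share a vertex, and $\alpha$ and $\beta$ are
adjacent to the first and the last. Every path from $\alpha$ to $\beta$ meets
all of them, so the ladder has diameter at most $d(\alpha,\beta)+2$.

For $r\in\Q^n$, let $w(r)$ be the largest diameter of a set
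$$\Lad(\infty,r_i)\cap\gamma\,\Lad(\infty,r_j),\qquad
\gamma\in PGL_2(\Z),$$
excluding the case where $i=j$ and $\gamma=1$. The empty set has diameter
zero. We call $r$ \emph{$R$-generic} if
$$d(\infty,r_i)\geq R\,(w(r)+1)\qquad\text{for all } i.$$

A \emph{side of index $i$} is an ordered pair of slopes on a torus which reads
$(\infty,r_i)$ in some basis, of either orientation. Thus the meridian and the
surgery slope of a knot with coefficient congruent to $r_i$ modulo $\Z$ form a
side of index $i$.

\begin{lemma}
\label{lemma:Polygon}
Let $r\in\Q^n$ be $R$-generic, with $R>2B+4n+10$. Consider a closed polygon of
slopes made of sides, traversed in either direction and with each index used
at most twice, together with at most two gaps of Farey length at most $B$.
Then every index that is used is used twice. The two sides carrying it are the
same ordered pair, and they are traversed in opposite directions.
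\end{lemma}

\begin{proof}
Let $x$ be a side of index $i$. Consider those edges of its ladder which
\begin{itemize}
\item contain a vertex of the polygon, or
\item lie in the ladder of a gap, or
\item lie in the ladder of a side that differs from $x$ in its index or as an
ordered pair.
\end{itemize}
They form at most $2n+2$ sets of diameter at most $2$, two sets of diameter at
most $B+2$, and $2n-1$ sets of diameter at most $w(r)$. The ladder is
connected, so if these sets covered it we would have
$$d(\infty,r_i)\leq 2B+4n+10+(2n-1)\,w(r)<R\,(w(r)+1).$$
Hence some edge of the ladder is not covered. The polygon crosses this edge
equally often in both directions, and only sides of index $i$ equal to $x$ can
cross it.
\end{proof}

\subsection{Examples}

Generic tuples are plentiful and easy to write down.

\begin{prop}
\label{prop:Density}
Fix $n$ and $R$.
\begin{enumerate}
\item If each $r_i$ has a continued fraction $[0;a_{i1},\dots,a_{im}]$ with
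$m\geq 10R+1$, and the $a_{ij}\geq2$ are all distinct, then $r$ is
$R$-generic.
\item Among the tuples in $(\Q\cap[0,1))^n$ with denominators at most $H$, the
proportion that are $R$-generic tends to $1$ as $H\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x=[0;a_1,\dots,a_m]$. The edges joining its $(k-1)$st and $k$th
convergents, for $1\leq k<m$, lie in $\Lad(\infty,x)$, and alternate ones are
disjoint. Hence $d(\infty,x)\geq(m-1)/2$. The triangles between consecutive
edges of the ladder form fans about the successive convergents, and the fans
other than the first and last contain $a_2,\dots,a_{m-1}$ triangles.

Two ladders meet in a run of consecutive edges. A run that meets $k$ fans has
diameter at most $k+1$, and its $k-2$ interior fans are complete in both
ladders. So if $w(r)\geq b+3$, a block of $b$ partial quotients occurs twice
among the $r_i$, possibly reversed. The two occurrences differ in position or
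in direction, for otherwise $\gamma$ would fix the three vertices of a
triangle. In case (1) this gives $w(r)\leq4$, and the claim follows.

For (2), there are at most $H(1+\log H)^{m-1}$ sequences of $m$ positive
integers with product at most $H$. So all but $o(H^2)$ of our fractions have
$m\geq\log H/(2\log(1+\log H))$. It therefore suffices to show that almost no
tuple has a repeated block of length $b=\lfloor(\log\log H)^2\rfloor$.

A repetition yields two \emph{disjoint} blocks of length
$b'=\lfloor b/3\rfloor$, equal up to reversal. Indeed, if the occurrences
differ by a shift smaller than $b'$, use a multiple of that shift lying in
$[b',2b')$. If they differ by a reflection, use a block lying on one side of
its center.

Let $Q(u)$ be the denominator of $[0;u]$. It is invariant under reversal of
$u$ and satisfies $Q(uu')\geq Q(u)Q(u')$. There are $O(y^2)$ words with
$Q(u)\leq y$, and hence $O(y^2\log^{k-1}(2y))$ $k$-tuples of words whose
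denominators have product at most $y$. It follows that the proportion of
tuples containing a given block $u$ twice disjointly, in one fraction or in
two, is $O(Q(u)^{-4}\log^2H)$. A word of length $b'$ has
$Q(u)\geq\phi^{b'-1}$, where $\phi$ is the golden ratio. Summing over $u$
gives $O(\phi^{-2b'}\log^2H)$, which tends to zero.
\end{proof}

\subsection{Surgery paths and handle slides}

A \emph{step} is a manifold $X$ with one boundary torus, together with an
ordered pair of slopes $(\alpha,\beta)$, its \emph{ends}. It leads from
$X(\alpha)$ to $X(\beta)$, by surgery on a knot with exterior $X$. A
\emph{path} $Y_0,\dots,Y_m$ is a sequence of steps $(X_k,\alpha_k,\beta_k)$
with identifications $Y_{k-1}=X_k(\alpha_k)$ and $Y_k=X_k(\beta_k)$, given up
to isotopy. An ordered link with surgery coefficients determines a path, by
performing its surgeries one at a time.

Place the knot of step $k+1$ in $Y_k$, in any position disjoint from the core
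of step $k$. The two surgeries can then be performed in the opposite order. We
call this an \emph{exchange}. It changes $Y_k$ and leaves the other manifolds
of the path as they were. Paths related by exchanges are \emph{equivalent}.
If several consecutive steps change the slopes on the boundary tori of one
manifold $N$, exchanges realize every reordering of them that preserves their
order on each torus.

\begin{lemma}
\label{lemma:Slides}
Two links in $M$ with equivalent paths differ by isotopy, handle slides and
reordering.
\end{lemma}

\begin{proof}
Apply an ambient isotopy of $Y_k$ to the components $K_{k+1},\dots,K_n$.
Generically they cross the cores of the first $k$ surgeries at finitely many
moments, and each crossing is a handle slide. Using this for $k=0,1,\dots$
shows that links with the same path are related by slides. It also lets us put
$K_{k+1}$ in any prescribed position relative to the core of step $k$, after
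which the exchange is a reordering of the link.
\end{proof}

\subsection{Volume and Dehn filling}

By geometrization, each prime summand of $X$ is cut by its JSJ tori into
Seifert fibered pieces and finite-volume hyperbolic pieces. Let $v(X)$ be the
total volume of the hyperbolic pieces. It is a constant multiple of the
simplicial volume, so it is subadditive under gluing along tori, and in
particular does not increase under filling. Its values form a well-ordered
set. See~\cite{Gromov,Soma,Thurston}.

The \emph{normalized length} of a slope on a cusp is its length on the
horospherical torus scaled to have area one. Two slopes of normalized length
at most $\Lambda$ satisfy $\Delta\leq\Lambda^2$. We use the following
consequences of results of Hodgson and Kerckhoff~\cite[Theorems~1.2
and~5.12]{HK} and of Futer, Purcell and Schleimer~\cite[Corollary~6.13]{FPS}.
Their constants do not depend on the manifold.

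\begin{theorem}
\label{thm:Uniform}
Fix $m$, and let $P$ range over finite-volume hyperbolic three-manifolds.
\begin{enumerate}
\item For every $\eta>0$ there is a $\Lambda$ such that filling at most $m$
cusps of $P$ along slopes of normalized length at least $\Lambda$ gives a
hyperbolic manifold of volume greater than $\vol(P)-\eta$, in which the cores
are geodesics of length less than $\eta$.
\item For every $\Lambda$ there is an $\eta>0$ such that any collection of at
most $m$ primitive closed geodesics in $P$ of length less than $\eta$ is a
link with hyperbolic complement, whose meridians have normalized length at
least $\Lambda$.
\end{enumerate}
\end{theorem}

We also need an estimate in the other direction, valid whether or not the
filling is hyperbolic.

\begin{lemma}
\label{lemma:Drop}
For every $\Lambda$ there is an $f(\Lambda)>0$ such that
$v(X(\alpha))\leq v(X)-f(\Lambda)$ whenever $\alpha$ is a slope of normalized
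length at most $\Lambda$ on a cusp of a hyperbolic piece of $X$.
\end{lemma}

\begin{proof}
By subadditivity we may assume that $X$ is hyperbolic. The cusp neighborhoods
whose shortest slopes have length one are embedded and disjoint. Shrinking
them, we may give each of their boundary tori area $A=\sqrt3/2$. Each then has
volume $A/2$.

Given a slope of length $l$ on one of these tori, define $\rho$ by
$2\pi\sinh\rho=l$. There is a hyperbolic tube of radius $\rho$ with the same
flat boundary, having the given slope as its meridian. Its volume is
$(A/2)\tanh\rho$. Its boundary has mean curvature $\coth\rho+\tanh\rho$, which
exceeds the mean curvature $2$ of a horosphere.

Replace all the cusps by such tubes, using $\alpha$ on the given cusp and
arbitrary slopes on the others. By the inequality of mean curvatures, the
resulting metric on the closed manifold $Z$ is a uniform limit of smooth
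metrics of scalar curvature at least $-6$~\cite[\S4]{AST}. By Perelman's work
such metrics have volume at least $v(Z)$~\cite[\S3]{AST}. Therefore
$$v(Z)\leq v(X)-f(\Lambda),\qquad
f(\Lambda)=\frac A2\left(1-\sqrt{\frac{A\Lambda^2}{A\Lambda^2+4\pi^2}}\right).$$
Finally, $v(X(\alpha))$ is the supremum of these numbers $v(Z)$, by Thurston's
Dehn filling theorem applied to the hyperbolic pieces of $X(\alpha)$.
\end{proof}

\subsection{Special curves}
\label{subsec:Special}

Fix integers $m\geq2$, $t\geq7$ and $D\geq6$, and a number $\eta>0$ small
enough for Theorem~\ref{thm:Uniform}(2) to apply. Let $\Lambda_0$ be the
constant that Theorem~\ref{thm:Uniform}(1) gives for $\eta$.

A \emph{site} of a manifold $N$ is a boundary torus, except that the two tori
of a prime summand $T^2\times I$ together form one site. There are three kinds
of site, according to the piece that contains it. For each we say when its
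filling is \emph{long}.
\begin{itemize}
\item \emph{Hyperbolic.} The piece is hyperbolic. A slope is long if its
normalized length is at least $\Lambda_0$.
\item \emph{Seifert.} The piece is Seifert fibered, with base of orbifold
Euler characteristic $\chi^{\orb}<0$. The \emph{reference slope} $\nu$ is the
fiber, and $\alpha$ is long if $\Delta(\alpha,\nu)\geq t$.
\item \emph{Elementary.} The piece is a solid torus, the twisted $I$-bundle
over the Klein bottle, or $T^2\times I$, and is a whole prime summand. In the
first two cases the reference slope $\nu$ is the rationally null-homologous
slope, and $\alpha$ is long if $d(\alpha,\nu)>D$. In the last case, a pair of
slopes $(\lambda,\rho)$ on the two tori is long if $d(\lambda,\rho)>D$.
\end{itemize}

A long filling of an elementary piece is a lens space or a prism manifold,
which we call a \emph{long summand}. No other filling of an elementary piece
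has a long summand. Indeed, a lens space determines the Farey distance between
its two meridians~\cite{BonahonOtal}. A filling of the twisted $I$-bundle is
either $S^1\times S^2$, or $\mathbb{RP}^3\#\mathbb{RP}^3$, or a lens space
$L(4k,2k\pm1)$, for which that distance is at most $4$, or a prism manifold
with non-cyclic group. In the last case the group determines the slope up to
symmetries that preserve $\nu$.

A filling of $N$ along at most $m$ tori is \emph{long} if every site that is
completely filled is long. Filling one torus of $T^2\times I$ is allowed, and
leaves a solid torus. In a long filling, hyperbolic pieces remain hyperbolic.
Pieces with $\chi^{\orb}<0$ keep their fibrations and still have
$\chi^{\orb}<0$, because $t\geq7$. So the prime and JSJ decompositions of $N$
induce those of the filling. The unfilled tori keep their kinds, and those
that had reference slopes keep them.

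A \emph{standard structure} on a closed manifold $Y$ consists of a system of
spheres whose complementary pieces cap off to irreducible manifolds, the JSJ
tori of these manifolds, hyperbolic metrics or Seifert fibrations on the
resulting pieces, and a decomposition of each long summand as above. Its
\emph{special curves} are:
\begin{itemize}
\item the primitive closed geodesics of length less than $\eta$;
\item the exceptional fibers of order at least $t$ in pieces with
$\chi^{\orb}<0$;
\item the two cores of each long lens space, and the core of the solid torus
in each long prism manifold.
\end{itemize}
Distinct special curves are disjoint. If $Y$ is a long filling of $N$, it
inherits a standard structure in which the cores of the filling are special.

\begin{lemma}
\label{lemma:Unique}
A special curve of one standard structure on $Y$ is isotopic to a special
curve of the same kind in any other. For a geodesic, the length is the same.
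The two cores of a long lens space can be moved simultaneously.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is irreducible. The JSJ tori are unique up to isotopy.
So are the hyperbolic metrics on the pieces, by Mostow rigidity
and~\cite{Waldhausen,GMT}, and the fibrations with
$\chi^{\orb}<0$~\cite{Waldhausen,Scott,BoileauOtal}. The Heegaard torus of a
lens space is unique up to isotopy~\cite{BonahonOtal}. A long prism manifold
fibers over $S^2(2,2,k)$ with $k\geq6$, and its Klein bottle is unique up to
isotopy~\cite{Asano,Rubinstein}.

In general, let $\mathcal S$ and $\mathcal S'$ be the two sphere systems. Let
the curve, or pair of cores, $C$ lie in the piece $P$ of $Y-\mathcal S'$, with
irreducible capping $\widehat P$. An isotopy of $C$ in $\widehat P$ can be
made to avoid the capping balls. A sphere or properly embedded disk in $P$
cuts off a punctured ball, so $C$ can be isotoped out of that ball. We may
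therefore surger $\mathcal S'$ along innermost disks of $\mathcal S$ until the
two systems are disjoint, and then move $C$ off $\mathcal S$, without changing
the pair $(\widehat P,C)$. Now $C$ lies in a piece of $Y-\mathcal S$ that caps
off to $\widehat P$, and the irreducible case applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:Main}, \ref{thm:Slopes}
and~\ref{thm:Four}}
\label{sec:Proof}

We shall rearrange a path until it has no peaks. Take $m=2n$, and fix $t$, $D$
and $\eta$ as in Subsection~\ref{subsec:Special}; they will be specified in
each application. We begin with a complexity that refines the volume.

For a Seifert fibered manifold $P$, let $\chi_t$ be the orbifold Euler
characteristic of the base when cone points of order at least $t$ are counted
as punctures, and put $\omega(P)=\max(0,-\chi_t)$. Let $e(X)$ be the sum of
$\omega$ over the JSJ pieces of $X$ with $\chi^{\orb}<0$. Let $\ell(X)$ be the
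number of prime summands of $X$ that are either elementary pieces or long
summands. Set
$$c(X)=(v(X),e(X),\ell(X)),$$
ordered lexicographically. Since $e(X)\in\frac1{t!}\Z_{\geq0}$, the values of
$c$ are well-ordered. A long filling does not change $e$ or $\ell$, and a long
filling of non-hyperbolic sites does not change $c$.

\begin{lemma}
\label{lemma:Short}
If $X'$ is obtained from $X$ by completely filling a Seifert or elementary
site, and the filling is not long, then $c(X')<c(X)$.
\end{lemma}

\begin{proof}
For an elementary site, $v$ and $e$ are unchanged and $\ell$ drops by one.

For a Seifert site we use the following claim. \emph{Let $Z$ be a connected sum
of manifolds cut along tori into hyperbolic pieces of total volume $v(Z)$ and
Seifert pieces with chosen fibrations. Then $e(Z)$ is at most the sum of
$\omega$ over the Seifert pieces.}

By Lemma~\ref{lemma:Drop} and subadditivity, no solid torus piece is glued to
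a hyperbolic piece. Suppose that a solid torus $V$ is glued to a Seifert piece
$P$. If the meridian of $V$ is not the fiber of $P$, the fibration extends
over $P\cup V$, and $\omega(P\cup V)\leq\omega(P)$. If it is the fiber, then
$P\cup V$ is a connected sum of lens spaces, solid tori and copies of
$S^1\times S^2$~\cite{Heil}, all of which have fibrations with $\omega=0$. In
both cases we get a new decomposition of $Z$ with no larger sum. Either it has
fewer pieces with boundary other than solid tori, or it has the same number of
these and fewer solid tori.

By induction we may thus assume that no solid torus is glued to anything. The
cutting tori are then incompressible, and the JSJ decomposition is obtained by
discarding some of them and amalgamating Seifert pieces. Under amalgamation
$-\chi_t$ is additive. The pieces that may have to be refibered have
$\chi_t=0$. This proves the claim.

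Now let $P$ be the piece containing the site, so that $\omega(P)\geq1/6$, and
let $k<t$ be the intersection number of the slope with the fiber. We may assume
that $v(X')=v(X)$. If $k\geq1$, filling $P$ lowers $\omega$ by
$\min(1/k,\omega(P))$. If $k=0$, it replaces $P$ by pieces with $\omega=0$. By
the claim, $e(X')<e(X)$.
\end{proof}

Call a path \emph{admissible} if it has the following form. Each step has an
index $i$ and is either \emph{forward}, meaning that $(\alpha,\beta)$ is a side
of index $i$, or \emph{backward}, meaning that $(\beta,\alpha)$ is. Each index
occurs at most once in each direction. Exchanges preserve admissibility.

For a step $(X,\alpha,\beta)$ with hyperbolic site, the \emph{drop} of the end
$\alpha$ is $v(X)-v(X(\alpha))$, and similarly for $\beta$. Choose
$$1=\epsilon_0>\epsilon_1>\dots>\epsilon_{2m+1}>0,$$
each sufficiently small in terms of its predecessor, $m$ and $\eta$. An
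admissible path has at most $2m$ ends, so for some $k$ none of its drops lies
in $(\epsilon_{k+1},\epsilon_k]$. Fix such a $k$ for the path, and write
$\delta=\epsilon_k$ and $\epsilon=\epsilon_{k+1}$.

We write $o(1)$ for a quantity bounded by a function of $\epsilon$ and $m$ that
tends to zero with $\epsilon$, and call a quantity \emph{large} if its
reciprocal is $o(1)$. We need only finitely many estimates of the form
``$o(1)$ is less than a positive constant depending on $\delta$, $m$ and
$\eta$'', and this is the condition on the sequence $\epsilon_k$. The following
two facts come from Lemma~\ref{lemma:Drop} and Theorem~\ref{thm:Uniform}(1).
\begin{enumerate}
\item[(A)] If a filling lowers $v$ by $o(1)$, then all its slopes at
hyperbolic sites have large normalized length.
\item[(B)] There is a $\Lambda\geq\Lambda_0$, depending only on $\delta$, $m$
and $\eta$, such that a long filling whose slopes at hyperbolic sites have
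normalized length at least $\Lambda$ lowers $v$ by less than $\delta$.
\end{enumerate}
Put $\delta'=f(\Lambda)$.

An end of a step with hyperbolic site is \emph{high} if its drop is at most
$\epsilon$, and \emph{low} if its drop exceeds $\delta$. An end of any other
step is high if it is long, and low otherwise. By (A), high ends are always
long. Two low ends of a step would be at Farey distance at most
$\max(\Lambda^2,2t,2D)$. Let $B$ be at least this number for every $k$, and
assume from now on that $r$ is $R$-generic with $R>2B+4n+10$. Then each step is
\emph{ascending} (low to high), \emph{level} (high to high), or
\emph{descending} (high to low).

\begin{prop}
\label{prop:Plateau}
Suppose that step $a$ of an admissible path is ascending, that steps
$a+1,\dots,b-1$ are level, and that either step $b$ is descending or the path
ends at $Y_{b-1}$. Then there is a manifold $N$ such that each of these steps
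changes the slope on one boundary torus of $N$, and:
\begin{enumerate}
\item for $a\leq j<b$, the manifold $Y_j$ is a long filling of $N$, with
$v(N)-v(Y_j)=o(1)$;
\item in the filling $Y_{a-1}$, the site of step $a$ carries a slope of
normalized length less than $\Lambda$ if it is hyperbolic, and is not long
otherwise. The same holds in $Y_b$ for the site of step $b$, if there is such a
step.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $v(Y_a),\dots,v(Y_{b-1})$ differ by at most $m\epsilon$. We construct
$N$ one step at a time, starting from $X_a$. Suppose that $N'$ has been
constructed for steps $a,\dots,j$, with $j<b$, and that it satisfies (1) for
$Y_a,\dots,Y_j$. By (A) and Theorem~\ref{thm:Uniform}(1), the geodesic cores of
$N'$ in $Y_j$ have length $o(1)$.

The initial end of step $j+1$ is high. So its knot is special for the standard
structure that $Y_j$ inherits from $X_{j+1}$, and has length $o(1)$ if it is a
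geodesic. By Lemma~\ref{lemma:Unique}, we may isotope it to a special curve for
the structure inherited from $N'$. If this is a core of the filling, let
$N''=N'$. Otherwise it is disjoint from those cores, and we drill it out of
$N'$ to obtain $N''$.

By both parts of Theorem~\ref{thm:Uniform}, $Y_j$ is a long filling of $N''$,
and $v(N'')-v(Y_j)=o(1)$. The earlier $Y_i$ are fillings of $N''$ with the same
slope on the new torus. Their Seifert and elementary sites are still long,
since drilling changes neither the fibers nor the long summands. They satisfy
$v(N'')-v(Y_i)=o(1)$, so their hyperbolic sites are long by (A).

The exterior $X_{j+1}$ is now a long partial filling of $N''$. So at a
non-hyperbolic site, the final end of step $j+1$ is high exactly when it makes
that site of $N''$ long. If this end is high, then
$v(N'')-v(Y_{j+1})=o(1)$, and by (A) again $Y_{j+1}$ is a long filling of
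$N''$. This completes the induction and proves (1).

The exterior $X_a$ is also a long partial filling of $N$, which gives (2) at a
non-hyperbolic site. At a hyperbolic site we have
$$v(N)-v(Y_{a-1})\geq v(X_a)-v(Y_{a-1})>\delta.$$
The other hyperbolic slopes of $Y_{a-1}$ are those of $Y_a$, so they have large
normalized length, and (2) follows from (B). The argument for step $b$ is the
same.
\end{proof}

Two consecutive steps \emph{cancel} if they have the same index and are
$(X,\alpha,\beta)$ and $(X,\beta,\alpha)$, joined by the identity of
$X(\beta)$.

\begin{prop}
\label{prop:Peak}
Let an admissible path start at a manifold with no special curves. Then it is
equivalent either to a path with two cancelling steps, or to a path whose first
step is ascending and which has no descending step.
\end{prop}

\begin{proof}
List the complexities $c(X_k)$ in decreasing order, and choose an equivalent
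path for which this list is lexicographically least. Fix $\delta$ and
$\epsilon$ for that path. Its first step is ascending, since $Y_0$ has no
special curves. If it has a descending step, we can find $a<b$ as in
Proposition~\ref{prop:Plateau} with step $b$ descending. Let $s$ and $s'$ be
the sites of $N$ at which steps $a$ and $b$ take place.

\smallskip
\noindent\emph{Case 1: $s=s'$.}
If $s$ is a single torus, its successive slopes form a chain of sides. By
Proposition~\ref{prop:Plateau}(2), the first and last slopes are at distance at
most $B$, so the chain closes up with one gap. If $s$ bounds $T^2\times I$, we
get one chain for each torus. Their initial slopes are within $D$ of each
other, as are their final slopes. Following one chain forwards and the other
backwards, we get a polygon with two gaps.

By Lemma~\ref{lemma:Polygon}, each step at $s$ is matched with the other step
of the same index, and the polygon traverses their common side in opposite
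directions. One of the two steps is forward and the other backward, so they lie
in the same chain. Choose a matched pair as close together as possible in its
chain. The steps between them, if there were any, would form a closed polygon,
and Lemma~\ref{lemma:Polygon} would give a closer pair. So the two steps are
consecutive on their torus. After exchanges they are consecutive in the path,
and they cancel.

\smallskip
\noindent\emph{Case 2: $s\neq s'$.}
We show that this contradicts minimality. The argument is symmetric under
reversing the segment from $a$ to $b$, so we may assume that if $s'$ is
hyperbolic then so is $s$. Reorder this segment by performing first all the
steps at $s'$ and then all the others, keeping the order within each group.
Each old exterior $X_a,\dots,X_b$ is a long partial filling of $N$, with
$v=v(N)-o(1)$.

Consider a step not at $s'$, with old exterior $X$ and new exterior $X'$. These
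differ only at $s'$, which in $X'$ is filled as in $Y_b$. If $s'$ is
hyperbolic, Lemma~\ref{lemma:Drop} gives
$$v(X')\leq v(N)-\delta'<v(X).$$
Otherwise, let $X^\circ$ be $X$ with $s'$ left unfilled. Then
$c(X')<c(X^\circ)=c(X)$ by Lemma~\ref{lemma:Short}.

Consider next a step at $s'$, with new exterior $X'$. In $X'$ the site $s$ is
filled as in $Y_{a-1}$. If $s$ is hyperbolic, then
$v(X')\leq v(N)-\delta'<v(X_a)$. Otherwise neither $s$ nor $s'$ is hyperbolic.
Let $X^\circ$ be $X'$ with $s$ left unfilled. Both $X^\circ$ and $X_a$ are long
partial fillings of $N$, and they have the same slopes at all hyperbolic sites.
Hence $c(X')<c(X^\circ)=c(X_a)$, again by Lemma~\ref{lemma:Short}.

Thus every new exterior in the segment has smaller complexity than the largest
old one, while the exteriors outside the segment are unchanged. This is the
required contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:Main}.}
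For $S\subset\{1,\dots,n\}$, let $L_S$ be the corresponding sublink of
$L=K_1\cup\dots\cup K_n$, let $E_S$ be its exterior, and let $M_S$ be the
result of surgery on it. Thus $E_\emptyset=M$. Write $\mu_i$ and $r_i$ for the
meridian and the surgery slope of $K_i$. We choose the constants from this
finite list of exteriors:
\begin{itemize}
\item $t$ exceeds the order of every exceptional fiber in their pieces with
$\chi^{\orb}<0$;
\item $D$ is so large that none of their closed summands is long;
\item $\eta$ is so small that, when their hyperbolic pieces are filled along
slopes of sufficiently great normalized length, or not filled at all, every
primitive geodesic shorter than $\eta$ is a core. Such an $\eta$ exists by
geometric convergence in Thurston's Dehn filling theorem.
\end{itemize}
By Lemma~\ref{lemma:Drop}, there is a $\delta_L>0$ such that filling a
hyperbolic site of any $E_S$ along its meridian lowers $v$ by at least
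$\delta_L$. Below we enlarge $B$ by amounts that depend only on $L$ and the
constants already chosen. We choose $R$ last.

Since $d(\mu_i,r_i)\geq R$, for large $R$ each $M_S$ is a long filling of
$E_S$, with $v(E_S)-v(M_S)<\delta_L/2$. At a site $T^2\times I$ this uses
Lemma~\ref{lemma:Polygon}: if $d(r_i,r_j)\leq D$, the sides $(\mu_i,r_i)$ and
$(\mu_j,r_j)$ would form a polygon with two gaps. By the choice of constants,
every special curve of $M_S$ is a core of the filling or the core of a solid
torus summand of $E_S$. In particular $M$ has no special curves.

We prove the following by induction on $|S|$. \emph{Take a path from $M$
consisting of one forward step for each index in $S$, and a homeomorphism
$\varphi$ from its last manifold to $M_S$. Then, after exchanges, $\varphi$
extends to an isomorphism with the path of $L_S$, taken in some order.} For
$S=\{1,\dots,n\}$ and the path of $L'$, this isomorphism starts with a
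homeomorphism of $M$, which preserves orientation if $\varphi$ does. The
theorem then follows from Lemma~\ref{lemma:Slides}.

There is nothing to prove if $S$ is empty. Otherwise, since no two steps can
cancel, Proposition~\ref{prop:Peak} lets us assume that the path consists of
ascending and level steps, the first being ascending. Apply
Proposition~\ref{prop:Plateau} to the last ascending step and the level steps
that follow it, and let $s$ be the site of that ascending step. Reorder these
steps so that the ones at $s$ come last. Identify the last manifold with $M_S$
by $\varphi$. The cores at $s$ are special, so by Lemma~\ref{lemma:Unique} we
may assume that they are special for the structure inherited from $E_S$. We
now build a polygon.

Suppose first that $s$ does not bound a solid torus or $T^2\times I$. Its core
is then the core of the surgery on some $K_i$. The exterior $X$ of this core is
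a long partial filling both of $N$ and of $E_S$. The steps at $s$ form a chain
of sides from an initial slope $\alpha_0$ to $r_i$. We claim that
$d(\alpha_0,\mu_i)$ is bounded independently of $r$ and of the path. If $s$ is
not hyperbolic, both slopes are at bounded distance from the reference slope of
$X$. If $s$ is hyperbolic, then
\begin{align*}
v(X(\alpha_0))&\leq v(N)-\delta'\leq v(X)-\delta'/2,\\
v(X(\mu_i))&\leq v(E_S)-\delta_L\leq v(X)-\delta_L/2.
\end{align*}
By Theorem~\ref{thm:Uniform}(1), both slopes have bounded normalized length in
$X$, and the claim follows. Taking $B$ at least this bound, we close up the
chain with the side $(\mu_i,r_i)$ and one gap.

Suppose instead that $s$ bounds a solid torus or $T^2\times I$. It then gives a
long lens space summand of $M_S$, and we match both cores using
Lemma~\ref{lemma:Unique}. Let $\lambda$ and $\rho$ be the two meridians on its
Heegaard torus. The steps at $s$ give two chains, one possibly constant, which
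lead to $\lambda$ and $\rho$ from a pair of slopes at distance at most $D$.
The same summand arises from a solid torus or $T^2\times I$ summand of $E_S$.
So one or two sides $(\mu_i,r_i)$ lead to $\lambda$ and $\rho$ from a pair of
slopes whose distance depends only on $L$. Taking $B$ at least that distance,
we obtain a polygon with two gaps.

In either case, each index is used at most once by the path and at most once by
$L$. By Lemma~\ref{lemma:Polygon}, the last step of the path, of index $j$ say,
is the ordered pair $(\mu_j,r_j)$. In the second case it takes place on the
same core as the surgery on $K_j$, because $\lambda\neq\rho$. Therefore
$\varphi$ carries the last step to the surgery on $K_j$. It induces a
homeomorphism from the preceding manifold to $M_{S-\{j\}}$, taking the knot of
that step, with its slope, to $K_j$. The inductive hypothesis finishes the
proof.
\qed

\vskip.2cm
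\noindent{\bf Proof of Theorem~\ref{thm:Slopes}.}
Choose $t$, $D$ and $\eta$ so that neither $M$ nor $M'$ has special curves. A
homeomorphism as in the statement gives an admissible path from $M$ to $M'$:
perform the surgeries on the first link, and then undo those on the second.
Each index occurs once, so no equivalent path has cancelling steps. The last
step of every equivalent path is descending, because $M'$ has no special
curves. This contradicts Proposition~\ref{prop:Peak}.
\qed

\vskip.2cm
\noindent{\bf Proof of Theorem~\ref{thm:Four}.}
Perform the surgeries on $L'$, apply $\varphi$, and undo the surgeries on $L$.
This is an admissible path from $S^3$ to $S^3$. To a forward step associate the
cobordism given by its chain of two-handles. To a backward step associate the
cobordism of the opposite forward step, turned upside down. Stacking these and
capping off with two four-balls gives the manifold $Z$ of the statement. Each
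cobordism is a product outside a neighborhood of its knot, and inside it is
determined by the two slopes and the direction of the step. So exchanges do
not change $Z$.

We argue by induction on the length of an admissible path from $S^3$ to $S^3$.
For length zero, $Z=S^4$ by Cerf's theorem~\cite{Cerf}. Otherwise the last step
of every equivalent path is descending, so Proposition~\ref{prop:Peak} lets us
assume that two steps cancel. Deleting them gives a shorter admissible path.
Its manifold $Z'$ is simply connected, as it has no one-handles. The two
deleted cobordisms together form the double of a two-handle cobordism along its
outgoing boundary. Hence $Z$ is obtained from $Z'$ by surgery on finitely many
circles. In a simply connected four-manifold, each such surgery adds an
$S^2$-bundle over $S^2$ as a connected summand.
\qed

\vskip.2cm
\noindent{\bf Proof of Corollary~\ref{cor:Unlink}.}
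Apply Theorem~\ref{thm:Main} to the $n$-component unlink in $S^3$, and recall
that an orientation-preserving homeomorphism of $S^3$ is isotopic to the
identity.
\qed

\begin{thebibliography}{99}

\bibitem{AST} I.~Agol, P.~Storm and W.~Thurston, \emph{Lower bounds on volumes
of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer.
Math. Soc. 20 (2007). Section numbers refer to arXiv:math/0506338.

\bibitem{Asano} K.~Asano, \emph{Homeomorphisms of prism manifolds}, Yokohama
Math. J. 26 (1978).

\bibitem{BM} K.~Baker and K.~Motegi, \emph{Noncharacterizing slopes for
hyperbolic knots}, Algebr. Geom. Topol. 18 (2018).

\bibitem{BoileauOtal} M.~Boileau and J.-P.~Otal, \emph{Scindements de Heegaard
et groupe des hom\'eotopies des petites vari\'et\'es de Seifert}, Invent.
Math. 106 (1991).

\bibitem{BonahonOtal} F.~Bonahon and J.-P.~Otal, \emph{Scindements de Heegaard
des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

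\bibitem{Cerf} J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de
dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{FPS} D.~Futer, J.~Purcell and S.~Schleimer, \emph{Effective
bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).

\bibitem{GMT} D.~Gabai, G.~R.~Meyerhoff and N.~Thurston, \emph{Homotopy
hyperbolic 3-manifolds are hyperbolic}, Ann. of Math. 157 (2003).

\bibitem{GST} R.~Gompf, M.~Scharlemann and A.~Thompson, \emph{Fibered knots and
potential counterexamples to the Property 2R and Slice-Ribbon Conjectures},
Geom. Topol. 14 (2010).

\bibitem{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math.
IH\'ES 56 (1982).

\bibitem{HPW} K.~Hayden, L.~Piccirillo and L.~Wakelin, \emph{Dehn surgery
functions are never injective}, arXiv:2508.13369.

\bibitem{Heil} W.~Heil, \emph{Elementary surgery on Seifert fiber spaces},
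Yokohama Math. J. 22 (1974).

\bibitem{HK} C.~Hodgson and S.~Kerckhoff, \emph{The shape of hyperbolic Dehn
surgery space}, Geom. Topol. 12 (2008).

\bibitem{KS} M.~Kegel and M.~Schmalian, \emph{Links have no characterising
slopes}, arXiv:2511.21506.

\bibitem{Kirby} R.~Kirby, \emph{A calculus for framed links in $S^3$}, Invent.
Math. 45 (1978).

\bibitem{KMOS} P.~Kronheimer, T.~Mrowka, P.~Ozsv\'ath and Z.~Szab\'o,
\emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007).

\bibitem{Lackenby} M.~Lackenby, \emph{Every knot has characterising slopes},
Math. Ann. 374 (2019).

\bibitem{MP} C.~Manolescu and L.~Piccirillo, \emph{From zero surgeries to
candidates for exotic definite 4-manifolds}, J. Lond. Math. Soc. 108 (2023).

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{The Dehn surgery
characterization of the trefoil and the figure eight knot}, J. Symplectic
Geom. 17 (2019).

\bibitem{Rubinstein} J.~H.~Rubinstein, \emph{On 3-manifolds that have finite
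fundamental group and contain Klein bottles}, Trans. Amer. Math. Soc. 251
(1979).

\bibitem{Scott} P.~Scott, \emph{Homotopy implies isotopy for some Seifert
fibre spaces}, Topology 24 (1985).

\bibitem{Soma} T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. 64
(1981).

\bibitem{Sorya} P.~Sorya, \emph{Characterizing slopes for satellite knots},
Adv. Math. 450 (2024).

\bibitem{Thurston} W.~Thurston, \emph{The geometry and topology of
three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Viaggi} G.~Viaggi, \emph{Linear volume bounds for drilling and
filling}, arXiv:2602.10676.

\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible 3-manifolds which are
sufficiently large}, Ann. of Math. 87 (1968).

\bibitem{Whitehead} J.~H.~C.~Whitehead, \emph{On equivalent sets of elements
in a free group}, Ann. of Math. 37 (1936).

\end{thebibliography}

\end{document}
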